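\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newenvironment{ssect}[1]{\medskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection~#1}}{\smallskip}
\newenvironment{rem}{\medskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection}~~{\sc Remark.}}{\smallskip}
\newenvironment{ex}{\medskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection}~~{\sc Example.}}{\smallskip}
\newenvironment{proof}[1]{\noindent{\em Proof#1.}}{~$\blacksquare$\smallskip}
\newcommand{\subhead}[1]{\bigskip{\sl #1}\nopagebreak\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
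\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\res}{{\rm res}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{\Large\sc Polar Homology and Rational Curves\\ on Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Clemens' infinite generation theorem from quintic threefolds to
very general Calabi--Yau complete intersections of any dimension
$n\geqslant3$. Families of rational curves, with holomorphic forms on
them, span an infinite-dimensional space of polar homology classes.
As a result, the Chow group of 1-cycles is not generated by the curves of
bounded degree together with the curves on a divisor, and the rational
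unramified cohomology is infinite-dimensional. We also find all bidegrees
in which polar homology is always finite-dimensional, answering a question
of Khesin and Rosly.
\end{abstract}

\section{\large\bf Introduction}

A very general quintic threefold carries infinitely many rational curves
which are linearly independent modulo algebraic equivalence. Clemens
\cite{Cl} proved this by means of the Abel--Jacobi map, and both the
statement and the proof seem to belong to dimension three. On a
Calabi--Yau complete intersection of dimension $n\geqslant4$ the rational
curves move in families, and the intermediate Jacobian that should receive
1-cycles is zero. In this paper we show that the theorem holds in every
dimension, once it is read through the following dictionary.
$$
\begin{array}{rcl}
\mbox{Calabi--Yau threefold}&\leftrightarrow&\mbox{Calabi--Yau $n$-fold}\\
\mbox{isolated rational curve}&\leftrightarrow&
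 \mbox{$(n-3)$-dimensional family of rational curves}\\
\mbox{its multiplicity}&\leftrightarrow&
 \mbox{holomorphic $(n-3)$-form on the base}\\
\mbox{algebraic equivalence}&\leftrightarrow&\mbox{polar homology}
\end{array}
$$

\begin{ssect}{Polar homology.}
Khesin and Rosly \cite{KR} attached to a complex projective manifold $X$
the groups $HP_{k,p}(X)$. A chain is a sum of $k$-dimensional subvarieties
with logarithmic $p$-forms on them, and its boundary is formed by the
residues. For $p=k$ they conjectured that these groups are Dolbeault
cohomology groups. This was proved in \cite{KRT} and extended to
coefficients in vector bundles in \cite{GR}. For $p<k$ they asked what the
groups are and whether they are finite-dimensional \cite[Remark~4.9]{KR}.
\end{ssect}

\begin{ex}
A chain with $p=0$ is an algebraic cycle with complex coefficients. The
residues of logarithmic 1-forms on a projective manifold are exactly the
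divisors homologous to zero. Hence $HP_{k,0}(X)$ is the space of $k$-cycles
modulo algebraic equivalence (cf.\ \cite{BO}), and Clemens' theorem says
that $HP_{1,0}$ of a very general quintic is infinite-dimensional.
\end{ex}

\begin{ssect}{Ruled cycles.}\label{ruled}
Let $\dim X=n\geqslant3$. By a {\em family of rational curves} on $X$ we
mean a diagram of smooth projective varieties, not necessarily connected,
$$
M\stackrel{\pi}{\longleftarrow}U\stackrel{e}{\longrightarrow}X\,,
$$
where $M$ and $U$ have pure dimensions $n-3$ and $n-2$, every component of
$U$ dominates a component of $M$, and the general fibre of $\pi$ over each
component of $M$ is a $\PP^1$ embedded by $e$. A holomorphic $(n-3)$-form
$\alpha$ on $M$ gives a polar cycle $(U,e,\pi^*\alpha)$, which we call
{\em ruled}. For $n=4$, for instance, this is a ruled surface in $X$ with a
holomorphic 1-form. Let
$$
R(X)\subset HP_{n-2,n-3}(X)
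$$
be the subspace spanned by the ruled cycles.

A {\em Calabi--Yau complete intersection} is a smooth $n$-fold in
$\PP^{n+r}$ given by $r$ equations of degrees $d_j\geqslant2$ with
$\sum d_j=n+r+1$. We call it {\em very general} if the coefficients of the
equations can be taken algebraically independent over $\Q$.
\end{ssect}

\begin{theo}\label{main}
If $X$ is a very general Calabi--Yau complete intersection of dimension
$n\geqslant3$, then $R(X)$ is infinite-dimensional.
\end{theo}

\begin{ssect}{One-cycles.}
Polar homology detects rational equivalence of curves in the same way as
holomorphic forms detect rational equivalence of points in the work of
Mumford and Roitman \cite{Mu,Ro}. This gives a statement in which no polar
chains appear.
\end{ssect}

\begin{theo}\label{chow}
Let $X$ be as in Theorem~\ref{main}. Fix a proper closed subvariety
$D\subset X$ and an integer $m$. Divide $CH_1(X)\otimes\Q$ by the classes
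of all curves contained in $D$ and of all curves of degree at most $m$.
Then the smooth rational curves span an infinite-dimensional subspace of
the quotient. For $n\geqslant4$ its dimension is uncountable.
\end{theo}

By contrast, the group $CH_1$ of a smooth Fano complete intersection of
index at least two is generated by lines \cite{TZ}. Here are two further
consequences of Theorem~\ref{main}.

\begin{theo}\label{other}
(i) For $X$ as in Theorem~\ref{main} the unramified cohomology
$H^n_{\rm nr}(X,\Q)$ is infinite-dimensional.

(ii) Let $0\leqslant p\leqslant k\leqslant n$. The space $HP_{k,p}(X)$ is
finite-dimensional for all projective manifolds $X$ of dimension $n$ if and
only if $p=k$ or $k\geqslant n-1$.
\end{theo}

\begin{ssect}{Earlier work.}
For $n=3$ the above results follow from the theorem of Clemens \cite{Cl}
and its extensions by Paranjape \cite{Pa} and Voisin \cite{V2}. The last of
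these covers very general members of all non-rigid families of Calabi--Yau
threefolds. Griffiths groups of infinite rank are also known in higher
dimension, for example for cubic sevenfolds \cite{AC}, whose Hodge
structure is of the threefold type.

For $n\geqslant4$ Hassett and Tschinkel \cite[Theorem~14]{HT} proved that
rational curves are Zariski dense on a very general Calabi--Yau
hypersurface, and Ran \cite{Ra} constructed them in all large degrees.
Theorem~\ref{chow} shows that these curves cannot be moved into a divisor
even by rational equivalence. We know of no earlier infinite generation
theorem of this kind for Calabi--Yau complete intersections of dimension
$n\geqslant4$.
\end{ssect}

\begin{ssect}{Folds.}
As the equations of $X$ vary, the base $M$ of a family of rational curves
may acquire a node. We call this a {\em fold}. Let $t=0$ be the
corresponding divisor in the space of equations. The curves parametrized by
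the vanishing sphere sweep out the boundary of a small $n$-chain $\Gamma$,
and the holomorphic volume form has period
$$
\int_\Gamma\Omega=t^{n/2}\cdot(\mbox{unit})
$$
(Sect.~\ref{Per}). A second order Picard--Fuchs operator does not kill this
function. By Griffiths transversality, its value on the function is a
period of a holomorphic form $\psi$ of top degree on $M$. If $R(X)$ were
finite-dimensional, then outside one fixed divisor the class of $\psi$
would be invariant under local monodromy, and this period would vanish
(Sect.~\ref{Pf}). But the folds are Zariski dense (Sect.~\ref{Fold}).

Two ideas here are due to Clemens: to take the curves from a $K3$ surface,
and to tell cycles apart by the divisors along which they ramify. An
infinitesimal approach to his theorem was given by Voisin \cite{V1}.
Applying Picard--Fuchs operators to integrals over chains goes back to
Griffiths \cite{Gr}; for curves on threefolds see also \cite{Wa}.
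\end{ssect}

\begin{rem}
For $n\geqslant4$ we make no claim about the Griffiths group of 1-cycles,
that is, about $HP_{1,0}(X)$. Nor do we treat special members of the
families.
\end{rem}

\section{\large\bf Preliminaries}

Homology and cohomology are taken with complex coefficients, unless
indicated otherwise. The letter $F$ denotes the Hodge filtration. We use
the following results of Deligne \cite{De} throughout. The functor $F^m$ is
exact on mixed Hodge structures. For any variety $Y$ one has
$F^mH^j(Y)=0$ when $m>\dim Y$ or $m>j$. If $V$ is a simple normal crossing
divisor in a projective manifold $A$, then
$F^pH^p(A\smallsetminus V)=H^0(A,\Omega^p(\log V))$.

\subhead{a) Polar chains with logarithmic forms}

\begin{ssect}{}\label{chains}
Let $X$ be a projective manifold of dimension $n$. For an irreducible
subvariety $Z$ denote by $\Omega^p_{\log}(Z)$ the space of rational
$p$-forms on $Z$ which are logarithmic on some desingularization. The space
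of polar chains is
$$
\cC_{k,p}(X)=\bigoplus_{\dim Z=k}\Omega^p_{\log}(Z)\,.
$$
As in \cite{KR}, we write chains as sums of triples $(A,f,\alpha)$. Here
$f\!:A\to X$ is a map from a $k$-dimensional projective manifold and
$\alpha\in H^0(A,\Omega^p(\log V))$, where $V=\cup V_i$ has simple normal
crossings. For connected $A$ the triple stands for the trace $f_*\alpha$ if
$\dim f(A)=k$, and for zero otherwise. The boundary operator
$\partial\!:\cC_{k,p}\to\cC_{k-1,p-1}$ is given by
$$
\partial(A,f,\alpha)=\sum_i(V_i,f|_{V_i},\res_{V_i}\alpha)\,,
$$
with $\res\,(dz/z\wedge\beta)=\beta|_{z=0}$. Its homology is $HP_{k,p}(X)$.
We have dropped the factor $2\pi i$ used in \cite{KR}. This does not change
the homology, and it makes the definitions meaningful over any
algebraically closed field of characteristic zero.
\end{ssect}

\begin{ssect}{}\label{coniveau}
Consider the coniveau spectral sequence of Bloch and Ogus \cite{BO},
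$$
E_1^{c,m}=\bigoplus_{{\rm codim}\,Z=c}\;\varinjlim_{Z^\circ\subset Z}
H^{m-c}(Z^\circ,\Q)(-c)\ \Longrightarrow\ H^{c+m}(X,\Q)\,,
$$
where $Z^\circ$ runs over the smooth dense open subsets of $Z$. It is
concentrated in the range $0\leqslant c\leqslant m\leqslant n$, and
$E_2^{0,m}=H^m_{\rm nr}(X,\Q)$ by definition. Since it is built from exact
sequences of cohomology with supports, it is a spectral sequence of
inductive limits of mixed Hodge structures. The facts recalled above give
$$
F^{m+1}E_1^{c,m}=0\,,\qquad F^mE_1^{c,m}=\cC_{n-c,\,m-c}(X)\,.
$$
Indeed, a triple defines a class in
$H^p(A\smallsetminus V)=H_{2k-p}(A,V)$. Direct image in homology
corresponds to the trace of forms, and the boundary map in homology
corresponds to $\pm2\pi i$ times the residue. Thus $\partial$ is, up to a
non-zero factor, the restriction of $d_1$. In particular it is well
defined and $\partial^2=0$.

The next statement is a formal consequence. Its case $p=k$ is contained in
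\cite{KRT}.
\end{ssect}

\begin{prop}\label{BOprop}
Put $c=n-k$ and $m=c+p$. Then $HP_{k,p}(X)=F^mE_2^{c,m}$. This space is
finite-dimensional if $p=k$ or $k\geqslant n-1$. The space
$HP_{n-2,n-3}(X)$ is finite-dimensional if $H^n_{\rm nr}(X,\Q)$ is.
\end{prop}

\begin{proof}{}
The equality follows from the exactness of $F^m$. For $s\geqslant2$ the
differential $d_s\!:E_s^{c,m}\to E_s^{c+s,m-s+1}$ vanishes on $F^m$,
because $F^m$ of its target is zero. The differentials arriving at
$E_s^{c,m}$ start from $E_s^{c-s,m+s-1}$, which is zero if $c\leqslant1$ or
$m=n$. In these cases $HP_{k,p}(X)=F^mE_\infty^{c,m}$ is a subquotient of
$H^{c+m}(X)$. For $(c,m)=(2,n-1)$ the only arriving differential is
$d_2$, and it starts from $E_2^{0,n}$.
\end{proof}

\begin{ssect}{}\label{class}
A sum $a=\sum(A_i,f_i,\alpha_i)$ of triples of type $(n-2,n-3)$ with
holomorphic forms is a polar cycle. It also has an ordinary homology class
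$$
[a]=\sum f_{i*}(\alpha_i\cap[A_i])\in H_{n-1}(Z)\,,
$$
for any subvariety $Z$ which contains all the $f_i(A_i)$.
\end{ssect}

\begin{lemma}\label{bdry}
Let $X$ and $a$ be as above, but defined over a field abstractly isomorphic
to $\C$. If $a$ is a polar boundary, then there are subvarieties
$Y\subset D\subset X$, with $\dim Y\leqslant n-3$, $\dim D\leqslant n-1$
and $f_i(A_i)\subset D$, such that the following holds. For every
identification of the ground field with $\C$, the image of $[a]$ in
$H_{n-1}(D,Y)$ is zero.
\end{lemma}

\begin{proof}{}
Write $a=\partial\beta$ with $\beta=\sum(A'_l,f'_l,\beta_l)$, and let $V_l$
be the polar divisor of $\beta_l$. Let $Z$ be the union of the images of
all $A_i$ and $V_l$. Choose $Y\subset Z$ of dimension at most $n-3$ so that
$Z\smallsetminus Y$ is smooth of pure dimension $n-2$, so that $Y$ contains
the images of the singular loci of the $V_l$, and so that the maps from
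$A_i$ and $V_l$ are finite \'etale over $Z\smallsetminus Y$. Let $D$ be the
union of $Z$ and the $f'_l(A'_l)$. All these conditions are algebraic.

Over $\C$, the image of $[a]$ in
$H_{n-1}(Z,Y)=H^{n-3}(Z\smallsetminus Y)$ is the class of the form
$\sum f_{i*}\alpha_i$. This form is the sum of the traces of the residues
of the $\beta_l$. By \ref{coniveau} its class is a multiple of the boundary
of the class of $\beta$ in $H_n(D,Z)$. Hence it vanishes in $H_{n-1}(D,Y)$.
\end{proof}

\begin{ssect}{Generic points.}\label{generic}
Let $A$ be an irreducible complex variety defined over a countable field
$\kk\subset\C$. A point of $A$ is {\em $\kk$-generic} if it lies on no
proper subvariety defined over $\kk$. Such points are dense in the
classical topology. Each of them gives an embedding $\kk(A)\to\C$, which
extends to an isomorphism $\overline{\C(A)}\to\C$, because both fields are
algebraically closed and have transcendence degree $2^{\aleph_0}$ over
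$\kk(A)$. This isomorphism carries the geometric generic fibre of any
family over $A$ defined over $\kk$ to the fibre at the given point.
\end{ssect}

\subhead{b) Picard--Fuchs operators}

\begin{ssect}{}\label{notation}
Fix $n\geqslant3$ and $d_1,\dots,d_r$ as in \ref{ruled}. Put
$P=\PP^{n+r}$ and $\A=\bigoplus_jH^0(P,\OO(d_j))$. A point
$b=(G_1,\dots,G_r)\in\A$ defines a subscheme $X_b\subset P$. Let
$B\subset\A$ be the dense open set where, for every subset of the
equations, their differentials are independent at their common zeros. Let
$\cX\to B$ be the universal family. Its fibres carry the holomorphic volume
forms
$$
\Omega_b=\res\,\frac{\eta}{G_1\cdots G_r}\,,\qquad
\eta=\sum_a(-1)^ax_a\,dx_0\wedge\dots\widehat{dx_a}\dots\wedge dx_{n+r}\,.
$$
The operators in the next proof are the usual ones, see e.g.\ \cite{LY}.
\end{ssect}

\begin{lemma}\label{PF}
For every $b\in B$ and every non-zero covector $\varphi\in T^*_bB$ there is
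a differential operator $L$ of order two on $B$ which annihilates all
periods of $\Omega$ over closed cycles and whose principal symbol does not
vanish at $\varphi$.
\end{lemma}

\begin{proof}{}
Up to a constant, a period is the integral of $\eta/G_1\cdots G_r$ over a
tube, which can be kept fixed when $b$ varies a little. Let
$\partial_{j,m}$ be the derivative with respect to the coefficient of the
monomial $m$ in $G_j$. The expression
$\partial_{j,m}\partial_{k,m'}(1/G_1\cdots G_r)$ depends only on $j$, $k$
and $mm'$. So the periods are annihilated by
$$
\partial_{j,m}\partial_{k,m'}-\partial_{j,l}\partial_{k,l'}\,,
\qquad mm'=ll'\,.
$$
Rescaling one equation, or changing the coordinates linearly, multiplies
the periods by a character. Hence each of the vector fields
$(0,\dots,G_j,\dots,0)$ and $(x_a\,\partial G_j/\partial x_c)_j$ on $\A$,
after adding a constant, also annihilates the periods. So does the square
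of the resulting operator.

Suppose that all the symbols vanish at
$\varphi=(\varphi_1,\dots,\varphi_r)$. The quadratic relations with $j=k$
are the equations of the Veronese variety. They say that $\varphi_j$ is a
multiple of evaluation at a point. The relations with $j\ne k$ say that
these points coincide for all non-zero $\varphi_j$. Thus
$\varphi_j(G)=y_jG(x)$ for some $x\neq0$ and some $(y_j)\ne0$. The vector
fields now give $y_jG_j(x)=0$ for all $j$ and $\sum y_j\,dG_j(x)=0$. This
contradicts $b\in B$.
\end{proof}

\section{\large\bf Folds in Families of Rational Curves}\label{Fold}

\subhead{a) The incidence scheme}

\begin{ssect}{}\label{incidence}
Let $\cH$ be the scheme of pairs $(C,b)$, where $b\in\A$ and $C\subset X_b$
is a smooth rational curve, and let $\mu\!:\cH\to\A$ be the projection.
Since $H^1(N_{C/P})=0$, the smooth rational curves form a smooth open part
of the Hilbert scheme of $P$. The spaces $\bigoplus H^0(C,\OO(d_j))$ form a
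vector bundle over it, and $\cH$ is the zero scheme of the section
$s(C,b)=b|_C$. Note that $s$ is linear in $b$.

Suppose that $dG_1,\dots,dG_r$ are independent along $C$; we do not require
$b\in B$. The normal bundle $N=N_{C/X_b}$ has rank $n-1$ and degree $-2$,
and there is an exact sequence
\begin{equation}\label{normal}
0\to N\to N_{C/P}\stackrel{dG}{\longrightarrow}\bigoplus\OO_C(d_j)\to0\,.
\end{equation}
The derivative of $s$ in the first argument has kernel $H^0(N)$ and
cokernel $H^1(N)$. The derivative in the second argument then defines a
linear map $\varphi_C\!:\A\to H^1(N)$.

Assume that $N\cong\OO^{n-2}\oplus\OO(-2)$ and $\varphi_C\ne0$. Then $\cH$
is smooth at $(C,b)$, the kernel of $d\mu$ is $H^0(N)$, and the image of
$d\mu$ is the hyperplane $\ker\varphi_C$. Hence $\mu$ has a Hessian, which
is a quadratic form on $H^0(N)$ with values in the line
$\A/\ker\varphi_C=H^1(N)$. Differentiating $s=0$ twice, one finds that it
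is minus the second derivative of $s(\,\cdot\,,b)$, projected to $H^1(N)$.
\end{ssect}

\begin{defn}
The pair $(C,b)$ is a {\sl fold} if the $dG_j$ are independent along $C$,
$N\cong\OO^{n-2}\oplus\OO(-2)$, $\varphi_C\neq0$, and the Hessian is
non-degenerate.
\end{defn}

\begin{ssect}{}\label{morse}
By the Morse lemma with parameters, there are holomorphic coordinates
$(u,b')=(u_1,\dots,u_{n-2},b')$ on $\cH$ and $(t,b')$ on $\A$, centred at
a fold and at its image, in which
$$
\mu(u,b')=(u_1^2+\dots+u_{n-2}^2\,,\,b')\,.
$$
All nearby points with $u=0$ are folds as well. Indeed, there
$h^0(N)=n-2$, while $h^0(N(-1))=0$ by semicontinuity, and this determines
the splitting type of $N$. The other conditions are open. The images of
these folds fill the smooth germ $\{t=0\}$, whose tangent hyperplane is
$\ker\varphi_C$.
\end{ssect}

\begin{theo}\label{dense}
The images of the folds are Zariski dense in $\A$.
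\end{theo}

We shall find infinitely many folds over a single point of $\A$. The
corresponding variety may be singular, but the curves will avoid its
singularities.

\subhead{b) Curves on a $K3$ surface}

\begin{lemma}\label{K3}
For each of the types $(4)$, $(2,3)$, $(2,2,2)$ there is a smooth complete
intersection $K3$ surface $S$ of Picard number three with an infinite set
$\Xi$ of smooth rational curves whose classes are non-zero and pairwise
non-proportional in ${\rm Pic}(S)_\Q/\Q H$. Here $H$ is the hyperplane
class.
\end{lemma}

\begin{proof}{}
Let $2h=4,6,8$ be the degree. Consider the lattice with basis $H,\sigma,E$
and Gram matrix
$$
\begin{pmatrix}2h&1&5\\1&-2&1\\5&1&0\end{pmatrix}.
$$
It is the orthogonal sum of the hyperbolic plane $\langle\sigma,E\rangle$
and the vector $H-5\sigma-11E$ of square $2h-60$. An even lattice of
signature $(1,2)$ is the Picard lattice of some $K3$ surface $S$
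\cite[Corollary~2.9]{Mo}. After reflections and a change of sign we may
assume that $H$ is nef.

The class $H$ is primitive. By Saint-Donat's criteria (\cite{SD}, see also
\cite[Sect.~2]{Kn}) it embeds $S$ as a complete intersection of the
required type, unless there is a class $\rho$ with
$$
(\rho^2,H\rho)=(-2,0),\ (0,1),\ (0,2),\qquad\mbox{or}\qquad
(\rho^2,H\rho)=(0,3)\mbox{ and }h=4\,.
$$
Suppose $\rho=xH+y\sigma+zE$ is such a class. The projections of $\sigma$
and $\rho$ to the negative definite space $H^\perp$ have squares $-2-1/2h$
and at least $-2$, respectively. So the Gram determinant of
$H,\sigma,\rho$ is at most $2(4h+1)\leqslant34$. It equals $z^2(60-2h)$,
whence $z=0$. But then $(H\rho)^2-2h\rho^2=(4h+1)y^2$, which is impossible
in each of the listed cases.

The hyperbolic plane gives an elliptic fibration of $S$ with a section. Its
fibres are irreducible, because the orthogonal complement has no vector of
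square $-2$. By the Shioda--Tate formula the Mordell--Weil group has rank
one \cite[Chapter~11]{Hu}. The sections are infinitely many smooth rational
curves.

Finally, a plane in ${\rm Pic}(S)_\Q$ contains the classes of at most two
of them. For three such classes would lie in the half-plane of positive
degree, so one would be a non-negative combination of the other two, and
its square would be non-negative. None of the classes is proportional to
$H$. It remains to pass to an infinite subset.
\end{proof}

\begin{ssect}{}\label{lambda}
Since $\sum(d_j-1)=n+1\geqslant4$, we can choose integers
$1\leqslant e_j\leqslant d_j$ with $\sum(e_j-1)=3$. Those $e_j$ which
exceed one form one of the three types above. Take $S$ and $\Xi$ from
Lemma~\ref{K3}, and write
$$
S=\{f_1=\dots=f_r=0\}\subset\Pi=\PP^{r+2}\,,\qquad\deg f_j=e_j\,.
$$
We take the linear $f_j$ to be coordinates on which the other equations do
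not depend. Then $N_{S/\Pi}=\bigoplus\OO_S(e_j)$. We write $g\,\ee_j$ for a
section $g$ placed in the $j$-th summand, here and in $\A$.

For $C\in\Xi$ the exact sequence
\begin{equation}\label{normalS}
0\to N_{C/S}\to N_{C/\Pi}\stackrel{df}{\longrightarrow}
\bigoplus\OO_C(e_j)\to0
\end{equation}
defines a map $\lambda_C\!:H^0(S,N_{S/\Pi})\to H^1(N_{C/S})$. It is the
obstruction for $C$ to follow a deformation of $S$. The sequence
$0\to\OO_S\to\OO_S(C)\to N_{C/S}\to0$ identifies its target with
$H^2(\OO_S)\cong\C$. Under this identification $\lambda_C$ is, up to sign,
the cup product of the Kodaira--Spencer class with the class of $C$
\cite{Bl}.

The Kodaira--Spencer classes are orthogonal to $H$. Those coming from the
summands with $e_j\geqslant2$ already fill this hyperplane in $H^1(T_S)$.
Indeed, if $\Pi'$ is the linear span of $S$, the Euler sequence gives
$h^1(T_{\Pi'}|_S)=1$. We conclude:

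(i) the functionals $\lambda_C$ are pairwise non-proportional and span a
space of dimension two;

(ii) each $\lambda_C$ is non-zero on some summand with $e_j\geqslant2$.
\end{ssect}

\subhead{c) Proof of Theorem~\ref{dense}}

\begin{ssect}{The equations.}
Embed $\Pi$ in $P$ by the equations $z_1=\dots=z_{n-2}=0$, and regard forms
on $\Pi$ as forms on $P$ which do not involve $z$. We have
$\sum(d_j-e_j)=n-2$. Split $\{1,\dots,n-2\}$ into sets $J_j$ with $d_j-e_j$
elements.

For $i\in J_j$ choose a form $g_i$ of degree $e_j$ on $\Pi$, not vanishing
identically on $S$, such that
$$
\lambda_C(g_i\ee_j)=0\qquad\mbox{for all }C\in\Xi\,.
$$
This is possible by \ref{lambda}(i), since $h^0(\OO_S(e_j))\geqslant4$.
Remove from $\Xi$ the finitely many curves on which some $g_i$ vanishes
identically.

Next choose linear forms $\ell_1,\dots,\ell_{n-2}$ on $\Pi$ with the
following properties for every $C\in\Xi$.

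(a) The zero sets of the $\ell_i$ on $C$ are finite and pairwise disjoint,
and $\ell_i$ and $g_i$ have no common zero on $C$.

(b) For each $i$ there are an index $j$ and a form $h$ of degree $e_j-2$
with $\lambda_C(\ell_i^2h\,\ee_j)\neq0$.

\noindent
For a fixed $C$ these are non-empty Zariski open conditions. For (b) this
follows from \ref{lambda}(ii), since the products $\ell^2h$ span
$H^0(\OO_S(e_j))$. As $\Xi$ is countable, all the conditions can be met at
once.

Put $\Lambda_j=\prod_{i\in J_j}\ell_i$ and define $b_0=(G_1,\dots,G_r)$ by
$$
G_j=\Lambda_jf_j+\sum_{i\in J_j}z_i\,\frac{\Lambda_j}{\ell_i}\,g_i
+\sum_{i=1}^{n-2}z_i^2\,q_{ij}\,.
$$
The forms $q_{ij}$ of degree $d_j-2$ on $\Pi$ will be chosen last. We show
that $(C,b_0)$ is then a fold for every $C\in\Xi$.
\end{ssect}

\begin{ssect}{The normal bundle.}
Along $S$ we have
$$
dG_j=\Lambda_j\,df_j+\sum_{i\in J_j}\frac{\Lambda_j}{\ell_i}\,g_i\,dz_i\,.
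$$
By (a) none of these differentials vanishes at a point of $C$. They involve
disjoint subsets of the independent covectors $df_j,dz_i$, so they are
independent along $C$.

Let $i\in J_j$. As $\lambda_C(g_i\ee_j)=0$, there is
$\tilde g_i\in H^0(N_{C/\Pi})$ with $df(\tilde g_i)=g_i\ee_j$. The section
$$
\nu_i=\ell_i\,\frac{\partial}{\partial z_i}-\tilde g_i\in H^0(N_{C/P})
$$
is killed by $dG_1,\dots,dG_r$, so it is a section of $N$. The images of
the $\nu_i$ in $N_{S/P}$ are independent at every point of $C$. Indeed, at
most one $\ell_i$ vanishes there, and for this index $g_i\ne0$. Therefore
$$
N=N_{C/S}\oplus\bigoplus_i\OO_C\,\nu_i\cong\OO(-2)\oplus\OO^{n-2}\,,
\qquad H^1(N)=H^1(N_{C/S})\,.
$$

The sequence (\ref{normalS}) maps to (\ref{normal}), and on the last terms
this map is multiplication by the $\Lambda_j$. Hence, for forms $g$ of
degree $e_j$ on $\Pi$,
\begin{equation}\label{philambda}
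\varphi_C(\Lambda_jg\,\ee_j)=\lambda_C(g\,\ee_j)\,.
\end{equation}
So the functionals $\varphi_C$, $C\in\Xi$, are non-zero and pairwise
non-proportional. Neither they nor the $\nu_i$ depend on the $q_{ij}$.
\end{ssect}

\begin{ssect}{The Hessian.}
Write $q_i=(q_{i1},\dots,q_{ir})$. Move $C$ with velocity $\sum u_i\nu_i$
for time $\epsilon$. On the moved curve
$z_i=\epsilon u_i\ell_i+O(\epsilon^2)$, so the terms $\sum z_i^2q_i$
restrict to $\epsilon^2\sum u_i^2\ell_i^2q_i+O(\epsilon^3)$. Since $s$ is
linear in $b$, the Hessian at $(C,b_0)$ equals
$$
Q_C(u)-2\sum_i\varphi_C(\ell_i^2q_i)\,u_i^2\,,
$$
where the quadratic form $Q_C$ does not depend on the $q_i$. By (b) and
(\ref{philambda}), each functional $q_i\mapsto\varphi_C(\ell_i^2q_i)$ is
non-zero: take $q_i=\Lambda_jh\,\ee_j$. So the diagonal entries of the
Hessian can be chosen freely, and its determinant is a non-zero polynomial
in the $q_i$. We choose the $q_i$ outside the zero sets of these countably
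many polynomials.

Now every $(C,b_0)$ is a fold. By \ref{morse} the set of images of folds
contains infinitely many germs of smooth hypersurfaces at $b_0$, with
distinct tangent hyperplanes. An algebraic hypersurface has only finitely
many analytic branches at $b_0$, so it cannot contain all these germs. This
proves Theorem~\ref{dense}.~$\blacksquare$
\end{ssect}

\section{\large\bf Periods of Vanishing Chains}\label{Per}

\begin{ssect}{}\label{thimble}
Let $(C,b_1)$ be a fold with $b_1\in B$, and take coordinates as in
\ref{morse}. Let $\DD\subset\R^{n-2}$ be the closed unit ball. For
$b=(t,b')$ near $b_1$ with $t\ne0$, choose $\sqrt t$ and consider the
thimble
$$
\Theta_b=\{(u,b')\ :\ u\in\sqrt t\,\DD\}\subset\cH\,.
$$
Its boundary $\delta_b$ is an $(n-3)$-sphere in $\mu^{-1}(b)$. The curves
parametrized by $\delta_b$ sweep out an $(n-1)$-cycle in $X_b$, which we
call the {\em tube} over $\delta_b$.
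\end{ssect}

\begin{prop}\label{period}
The tube over $\delta_b$ bounds an $n$-chain $\Gamma_b$ in $X_b$, depending
continuously on $(\sqrt t,b')$, such that
$$
w(b):=\int_{\Gamma_b}\Omega_b=(\sqrt t\,)^{n}\,h(b)\,,
$$
where $h$ is holomorphic near $b_1$ and $h(b_1)\neq0$.
\end{prop}

\begin{proof}{}
The curves over the interior of $\Theta_b$ lie in neighbouring fibres. We
push them into $X_b$ by two holomorphic flows, one for each hemisphere, and
fill the gap along the equator.

Parametrize the curves near $C$ by a holomorphic map
$\gamma(\zeta,u,b')\in\cX$, $\zeta\in\PP^1$. For each point of $C$ there is
a hypersurface of large degree which meets $C$ only at that point. Hence
each of the hemispheres $|\zeta|\leqslant1$ and $|\zeta|\geqslant1$ of $C$
has a Stein neighbourhood in $\cX$. On these neighbourhoods choose
holomorphic vector fields $\xi_0$ and $\xi_\infty$ lifting
$\partial/\partial t$. Put $\varepsilon=t-\sum u_i^2$, and define
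\begin{align*}
\sigma_0&=\exp(\varepsilon\xi_0)\,\gamma(\zeta,u,b')\,,
 &&|\zeta|\leqslant1\,,\\
\sigma&=\exp\big(\varepsilon((1-s)\xi_0+s\xi_\infty)\big)\,
 \gamma(\zeta,u,b')\,,&&|\zeta|=1,\ \ 0\leqslant s\leqslant1\,,\\
\sigma_\infty&=\exp(\varepsilon\xi_\infty)\,\gamma(\zeta,u,b')\,,
 &&|\zeta|\geqslant1\,.
\end{align*}
For small $u$ and $b=(t,b')$ these maps take values in $X_b$, and they
extend holomorphically in all their variables. For fixed $u$ they glue to a
map of a sphere made of two discs and a cylinder. Letting $u$ run over
$\sqrt t\,\DD$ we obtain $\Gamma_b$. On the boundary $\varepsilon=0$, so
the cylinder collapses and $\partial\Gamma_b$ is the tube.

The maps $\sigma_0$ and $\sigma_\infty$ depend holomorphically on the $n-1$
variables $(\zeta,u)$, so they pull $\Omega_b$ back to zero. Only the
cylinder contributes to $w$. The vector $\partial\sigma/\partial s$ is
divisible by $\varepsilon$, and at $\varepsilon=0$ the quotient is
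$\xi_\infty-\xi_0$. After integrating over $\zeta$ and $s$ we get
$$
w(b)=\int_{\sqrt t\,\DD}\varepsilon\,h_1(u,b)\,du
=(\sqrt t\,)^n\int_{\DD}(1-|v|^2)\,h_1(\sqrt t\,v,b)\,dv\,,
$$
with $h_1$ holomorphic. The last integral is even in $\sqrt t$, so it is a
holomorphic function $h(b)$. Its value at $b_1$ is a positive multiple of
$h_1(0,b_1)$. At this point $\varepsilon=0$ and
$\partial\varepsilon/\partial u=0$, hence
$$
h_1(0,b_1)=\pm\oint_{|\zeta|=1}\Omega_{b_1}\Big(
\frac{\partial\gamma}{\partial\zeta},\ \xi_\infty-\xi_0,\
\frac{\partial\gamma}{\partial u_1},\dots,
\frac{\partial\gamma}{\partial u_{n-2}}\Big)\,d\zeta\,.
$$

The fields $\partial\gamma/\partial u_i$ give a basis of $H^0(N)$, that is,
a frame of $\OO^{n-2}\subset N$. Contracting $\Omega_{b_1}$ with them
identifies $N/\OO^{n-2}$ with $K_C$, and so $H^1(N)$ with $H^1(K_C)$. The
contour integral is the isomorphism $H^1(K_C)\cong\C$ applied to the class
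of the \v Cech cocycle $\xi_\infty-\xi_0$. This class in $H^1(N)$ is the
obstruction to lifting $\partial/\partial t$ to
$H^0(N_{C/\cX})=T_{(C,b_1)}\cH$. It is non-zero, because
$\partial/\partial t$ is not in the image of $d\mu$.
\end{proof}

\begin{ssect}{}\label{Lw}
Take an operator $L$ from Lemma~\ref{PF} for the covector $dt$ at $b_1$.
Then
$$
Lw=(\sqrt t\,)^{n-4}\Big(\tfrac n2\big(\tfrac n2-1\big)\,
{\rm symb}(L)(dt)\,h+O(t)\Big)\,.
$$
Since $n\geqslant3$, we see that $Lw(b)\ne0$ for all $b$ near $b_1$ with
$t\ne0$.
\end{ssect}

\section{\large\bf Ruled Cycles in Polar Homology}\label{Pf}

We now prove Theorem~\ref{main}. Let $K=\C(B)$, and let $X_{\bar K}$ be the
geometric generic fibre of $\cX$. By \ref{generic} every very general $X_b$
is obtained from $X_{\bar K}$ by an isomorphism of ground fields. So it is
enough to assume that $R(X_{\bar K})$ is finite-dimensional and to reach a
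contradiction.

A subvariety of $X_{\bar K}$ can be enlarged to one defined over $K$ by
adding its conjugates. For such a subvariety $Z$ we denote by $Z_b$ the
fibres of its closure in $\cX$.

\begin{ssect}{The choice of a family.}\label{choice}
Choose finitely many ruled cycles spanning $R(X_{\bar K})$, and a
subvariety $Z$ over $K$, of dimension at most $n-2$, which contains their
images. There is a dense Zariski open set $B^\circ\subset B$ over which the
family $Z_b$ is topologically locally trivial \cite{Ve}. By
Theorem~\ref{dense} there is a fold $(C,b_1)$ with $b_1\in B^\circ$.

The relative Hilbert scheme of $\cX\to B$ coincides with $\cH$ near this
fold, so it is smooth there. Let $\cM$ be a desingularization of the
irreducible component through $(C,b_1)$. Let $\cU$ be a desingularization
of the component of the universal curve which dominates $\cM$. We take both
to be projective over $B$ and to change nothing near $(C,b_1)$. By
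\ref{morse}, $\cM$ dominates $B$ and has relative dimension $n-3$. Its
geometric generic fibre is thus the base of a family of rational curves
$(M,U,\pi,e)$ on $X_{\bar K}$.

For each $\alpha$ in a basis of $H^0(M,\Omega^{n-3})$, the cycle
$(U,e,\pi^*\alpha)$ differs by a boundary from a combination of the ruled
cycles chosen first. Apply Lemma~\ref{bdry} to these differences. Taking
unions, we get subvarieties $Y\subset D$ defined over $K$, with
$\dim Y\leqslant n-3$, $\dim D\leqslant n-1$ and $Z\cup e(U)\subset D$.

Choose a dense Zariski open set $B'\subset B^\circ$ with the following
properties. The varieties $\cM$ and $\cU$ are smooth over $B'$. The family
$(X_b,D_b,Y_b,Z_b)$ is topologically locally trivial over $B'$, with the
same bounds on dimensions. The groups $H^n(X_b,D_b)$ form a variation of
mixed Hodge structure over $B'$ \cite{Sa}; in particular, their Hodge
filtration is holomorphic and satisfies Griffiths transversality.

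For $b\in B'$ we have a morphism of mixed Hodge structures (up to a twist)
$$
\tau\!:H^{n-3}(M_b)\to H_{n-1}(D_b,Y_b)\,,\qquad
\tau(v)=e_*(\pi^*v\cap[U_b])\,,
$$
which commutes with monodromy. Let $\kk$ be a countable field over which
all these families and the set $B'$ are defined. By \ref{generic} and
Lemma~\ref{bdry}, for every $\kk$-generic $b$,
\begin{equation}\label{star}
\tau\big(H^{n-3,0}(M_b)\big)\subset
{\rm im}\big(H_{n-1}(Z_b)\to H_{n-1}(D_b,Y_b)\big)\,.
\end{equation}
\end{ssect}

\begin{ssect}{The choice of a point.}
We use the local invariant cycle theorem \cite[Corollaire~6.2.9]{BBD} in
the following form. Since $\cM$ is smooth and projective over $B$, for a
sufficiently small ball $\Delta\subset B^\circ$ around $b_1$ and for
$b\in\Delta\cap B'$, every class in $H^{n-3}(M_b)$ which is invariant under
$$
G=\pi_1(\Delta\cap B',b)
$$
extends to $\cM|_\Delta$.

Fix such a ball. Then fix a $\kk$-generic point $b$ with $t\ne0$, so close
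to $b_1$ that $\Theta_b\subset\cM|_\Delta$ and $Lw(b)\ne0$ (see \ref{Lw}).
We regard the sphere $\delta_b$ as an element of $H^{n-3}(M_b)$ by
Poincar\'e duality. Up to sign, $\tau(\delta_b)$ is the class of the tube.
Denote by $(\,\cdot\,,\cdot\,)$ the intersection form on $H^{n-3}(M_b)$.
\end{ssect}

\begin{lemma}\label{psi}
There is a holomorphic form $\psi\in H^{n-3,0}(M_b)$ which is orthogonal to
$\ker\tau$ and satisfies $(\psi,\delta_b)=\pm Lw(b)$.
\end{lemma}

\begin{proof}{}
Since $\dim D_b\leqslant n-1$, the map $F^nH^n(X_b,D_b)\to F^nH^n(X_b)$ is
an isomorphism. So $\Omega$ lifts to a holomorphic section of
$F^nH^n(X_b,D_b)$ over $B'$. The lift is given by integration of $\Omega$
over relative cycles. Apply $L$ to it by means of the Gauss--Manin
connection. By transversality,
$$
L\Omega\in F^{n-2}H^n(X_b,D_b)\,.
$$
The chains $\Gamma_b$ form a flat local section of $H_n(X_b,D_b)$, so
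$\langle L\Omega,\Gamma_b\rangle=Lw(b)$.

The image of $L\Omega$ in $H^n(X_b)$ is zero, because $L$ annihilates the
closed periods. By the exactness of $F^{n-2}$, the class $L\Omega$ is the
coboundary of an element of $F^{n-2}H^{n-1}(D_b)$. We have
$F^{n-2}H^{n-1}(Y_b)=0$, since $\dim Y_b\leqslant n-3$. Hence this element
lifts to some
$$
\theta\in F^{n-2}H^{n-1}(D_b,Y_b)\,.
$$
Put $\psi=\pi_*e^*\theta$. The Gysin map $\pi_*$ lowers the Hodge
filtration by one, so $\psi\in F^{n-3}H^{n-3}(M_b)=H^{n-3,0}(M_b)$. The
projection formula gives $(\psi,v)=\pm\langle\theta,\tau v\rangle$ for all
$v$. Thus $\psi$ is orthogonal to $\ker\tau$, and
$$
(\psi,\delta_b)=\pm\langle\theta,\partial\Gamma_b\rangle
=\pm\langle L\Omega,\Gamma_b\rangle=\pm Lw(b)\,.
$$
\end{proof}

\begin{lemma}\label{inv}
The class $\psi$ is invariant under $G$.
\end{lemma}

\begin{proof}{}
Since $\Delta\subset B^\circ$, the group $G$ acts trivially on
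$H_{n-1}(Z_b)$. By (\ref{star}) it fixes $\tau(\psi)$. So
$g\psi-\psi\in\ker\tau$ for all $g\in G$.

Fix a relative polarization of $\cM$, and let $V_0$ be the intersection of
$\ker\tau$ with the primitive cohomology of $M_b$. This is a $G$-stable
Hodge substructure. By the Hodge--Riemann relations the intersection form
is non-degenerate on $V_0$. A holomorphic form of top degree is primitive,
so $g\psi-\psi\in V_0$. On the other hand, $\psi$ is orthogonal to $V_0$ by
Lemma~\ref{psi}, and then so is $g\psi$. Hence $g\psi-\psi=0$.
\end{proof}

\begin{proof}{ of Theorem~\ref{main}}
By Lemma~\ref{inv} and the local invariant cycle theorem, $\psi$ extends to
a cohomology class on $\cM|_\Delta$. There the sphere $\delta_b$ bounds the
thimble $\Theta_b$, so $(\psi,\delta_b)=0$. By Lemma~\ref{psi} this gives
$Lw(b)=0$, contrary to the choice of $b$.
\end{proof}

\begin{rem}
Lemma~\ref{psi} does not use the assumption on $R(X_{\bar K})$: it holds
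with $D=e(U)$ and $Y=\varnothing$. Thus, for every component of the
relative Hilbert scheme which passes through a fold, the general $M_b$ has
positive geometric genus.
\end{rem}

\section{\large\bf Algebraic Cycles and Polar Homology}

\subhead{a) The Chow group of 1-cycles}

\begin{ssect}{}
Let $A$ and $X$ be projective manifolds, $\dim A=k$, and let
$\cZ=\sum m_jZ_j$ be a cycle of dimension $k+1$ on $A\times X$, with
rational coefficients. Let $\alpha$ be a logarithmic $p$-form on $A$.
Assume that $\alpha$ is holomorphic or that all $Z_j$ dominate $A$. Put
$$
\cZ_*\alpha=\sum m_j\,(\tilde Z_j,\pr_X,\pr_A^*\alpha)\in\cC_{k+1,p}(X)\,,
$$
where $\tilde Z_j$ is a desingularization on which the poles have simple
normal crossings.
\end{ssect}

\begin{lemma}\label{rat}
If $\alpha$ is holomorphic of top degree $k$, then $\cZ_*\alpha$ is a polar
cycle. Its class in $HP_{k+1,k}(X)$ depends only on the class of the
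generic fibre of $\cZ$ in $CH_1(X_{\C(A)})\otimes\Q$.
\end{lemma}

\begin{proof}{}
There are no poles, so $\cZ_*\alpha$ is a cycle. Components which do not
dominate $A$ contribute zero, since $\alpha$ pulls back to zero on them.
Suppose that $\cZ$ is the divisor of a rational function $\phi$ on a
subvariety $Q\subset A\times X$. On a suitable desingularization
$\tilde Q$ we have
$$
\partial\,\big(\tilde Q,\ \pr_X,\ d\log\phi\wedge\pr_A^*\alpha\big)
=\cZ_*\alpha\,.
$$
Indeed, the residue along a divisor $E$ is
${\rm ord}_E(\phi)\,\pr_A^*\alpha|_E$, and the divisor of $\phi$ on
$\tilde Q$ pushes forward to $\cZ$. The lemma now follows from the
localization sequence for Chow groups.
\end{proof}

\begin{lemma}\label{flat}
Let $W\subset T\times X$ be a flat family of curves over a projective
manifold $T$. For $h\!:A\to T$ write $h^*W$ for the cycle of $A\times_TW$.
Then $(A,h,\alpha)\mapsto(h^*W)_*\alpha$ induces a linear map
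$$
W_*\!:HP_{k,p}(T)\to HP_{k+1,p}(X)\,.
$$
\end{lemma}

\begin{proof}{}
By flatness all components $Z_j$ of $h^*W=\sum m_jZ_j$ dominate $A$. If
$\dim h(A)<k$, their images in $X$ have dimension at most $k$, and the
chain is zero. Otherwise $h$ is finite \'etale over a dense open subset of
its image, and the trace commutes with base change. So the chain depends
only on $h_*\alpha$, and we have a linear map on polar chains.

Let $E\subset\tilde Z_j$ be a divisor lying over the polar divisor
$\cup V_i$ of $\alpha$. If $E$ is contracted in $A\times X$, it contributes
nothing to the boundary. If not, it dominates some $V_i$, since the fibres
of $Z_j\to A$ have dimension at most one. The residue along $E$ is then the
pull-back of $\res_{V_i}\alpha$, multiplied by the multiplicity of $E$ in
the pull-back of $V_i$. Finally,
$\sum_jm_j\,(V_i\times X)\cdot Z_j$ is the cycle of $V_i\times_TW$
\cite[Lemma~1.7.2]{Fu}. Hence the map commutes with $\partial$.
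\end{proof}

\begin{proof}{ of Theorem~\ref{chow}}
We follow the spreading argument of Bloch and Srinivas \cite{BS}. Suppose
that the theorem fails. If $n=3$, we may enlarge $m$ so that all smooth
rational curves vanish in the quotient. If $n\geqslant4$, their span in the
quotient is generated by countably many curves $E_1,E_2,\dots$

We may assume that $D$ is a divisor. Let $\tilde D$ be a desingularization
of it. Every curve in $D$ is a rational multiple of the direct image of a
curve in $\tilde D$. The integral curves of degree at most $m$ form a
bounded family. So they all occur as fibres of one flat family
$W\subset T\times X$, with $T$ smooth and projective, possibly
disconnected. Consider the subspace
$$
I={\rm im}\,HP_{n-2,n-3}(\tilde D)+W_*\,HP_{n-3,n-3}(T)
\ \subset\ HP_{n-2,n-3}(X)\,.
$$
Both summands are finite-dimensional by Proposition~\ref{BOprop}, the first
one because $\dim\tilde D=n-1$. We show that $R(X)\subset I$, which
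contradicts Theorem~\ref{main}.

Let $(U,e,\pi^*\alpha)$ be a ruled cycle with connected base $M$. It equals
$\cZ_*\alpha$, where $\cZ=(\pi,e)_*[U]$. Choose a countable field $\kk$
over which all these varieties and all the $E_i$ are defined. The fibre of
$\cZ$ at a $\kk$-generic point of $M$ is a smooth rational curve. So it is
rationally equivalent to a combination of fibres of $W$, images of curves
in $\tilde D$, and curves $E_i$. By \ref{generic} the same is true of the
geometric generic fibre.

This relation is defined over a finite extension of $\C(M)$. Hence there
are a generically finite surjection $\rho\!:M'\to M$ from a projective
manifold, and morphisms $h_a\!:M'\to T$, such that over the generic point
of $M'$
$$
\rho^*\cZ\ \sim\ \sum_am_a\,h_a^*W+\cZ'+\sum_ic_i\,(M'\times E_i)\,.
$$
Here the sums are finite and $\cZ'$ is the direct image of a cycle on
$M'\times\tilde D$. Apply both sides to $\rho^*\alpha$ and use
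Lemma~\ref{rat}. The left side gives $\deg\rho\cdot\cZ_*\alpha$. The first
two terms on the right give elements of $I$. The last sum occurs only for
$n\geqslant4$, and it gives zero because $\dim E_i=1<n-2$.
\end{proof}

\subhead{b) Other bidegrees}

\begin{lemma}\label{product}
For $0\leqslant j\leqslant l$, multiplication by a linear subspace
$\PP^j\subset\PP^l$ gives an injection
$HP_{k,p}(X)\to HP_{k+j,p}(X\times\PP^l)$.
\end{lemma}

\begin{proof}{}
Suppose $a\times\PP^j=\partial\beta$. This equality involves finitely many
triples. Restrict each of them to the preimage of a general linear subspace
of codimension $j$ in $\PP^l$. By the Bertini theorem these preimages are
smooth and transverse to all strata of the polar divisors, so restriction
commutes with residues. It also commutes with traces, since the subspace
meets properly the loci over which the maps are not finite \'etale. Triples
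whose image has too small a dimension keep this property. We obtain
$a\times\{{\rm point}\}=\partial\beta'$. Projecting to $X$ shows that $a$
is a boundary.
\end{proof}

\begin{proof}{ of Theorem~\ref{other}}
Part (i) follows from Theorem~\ref{main} and Proposition~\ref{BOprop}. The
same proposition gives the finiteness statement in (ii). In the remaining
cases $p+1\leqslant k\leqslant n-2$. Let $X'$ be a very general Calabi--Yau
hypersurface of dimension $p+3$, and put $X=X'\times\PP^{n-p-3}$. By
Lemma~\ref{product} with $j=k-p-1$, the space $HP_{k,p}(X)$ contains
$HP_{p+1,p}(X')$, which is infinite-dimensional by Theorem~\ref{main}.
\end{proof}

\end{document}
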